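# Homotopy groups of transitive actions on manifolds of nonzero Euler characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a compact connected Lie group $G$ act transitively, with finite kernel, on a manifold $M$ with $\chi(M)\ne0$. We prove that $\pi_1(G)$ injects into the fundamental group of the monoid of self-homotopy equivalences of $M$. For simply connected $M$ we also determine the kernel on all rational homotopy groups. If $G$ is simple or $M$ is a coadjoint orbit, we deduce that $\pi_k(G)\to\pi_k(\mathrm{Homeo}(M))$ is injective for $k\le3$ and has finite kernel for every $k$. We prove a surjectivity conjecture of Kędra in these cases and disprove it for $S^{10}\times S^{20}$.

## 1. Introduction

Throughout, $G$ is a compact connected Lie group acting transitively, with finite kernel, on $M=G/H$, and $\chi(M)\neq0$. By Hopf–Samelson, the last condition means that $H$ has maximal rank. It forces $G$ to be semisimple. Examples include coadjoint orbits, quaternionic Grassmannians, even-dimensional real Grassmannians, and all inner symmetric spaces of compact type.

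We write $\mathrm{aut}(M)$ for the identity component of the monoid of self-homotopy equivalences. Homology and cohomology are rational unless stated otherwise. We study the maps
$$G\longrightarrow \mathrm{Homeo}_0(M)\longrightarrow \mathrm{aut}(M).$$

### Previous results

For coadjoint orbits, McDuff and Tolman [MT] proved that $\pi_1(G)\to\pi_1(\mathrm{Ham}(M))$ is injective, answering a question of Weinstein. Martínez Torres and Mundet i Riera [MM] replaced $\mathrm{Ham}$ by $\mathrm{Homeo}$. Their proof is cohomological, so it also applies to $\mathrm{aut}$. It goes case by case and uses a computer for $E_7$.

In higher degrees, Kędra [K] conjectured that $H^*(B\mathrm{Homeo}_0(G/H))\to H^*(BG)$ is onto for effective transitive actions. He attributes the corresponding conjecture for Hamiltonian groups of coadjoint orbits to Reznikov [R]. The best results I know are the following.

* Surjectivity holds for all coadjoint orbits of $SU(n)$ (Kędra–McDuff [KM]).
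* It holds for generic coadjoint orbits of any $G$, and in degree four for all orbits (Gal–Kędra–Tralle [GKT], Kędra [K]).
* For a monotone orbit $G/H$, the kernel of $\pi_*(G)\otimes\mathbb Q\to\pi_*(\mathrm{Ham})\otimes\mathbb Q$ has dimension at most the semisimple rank of $H$ (Chow [C]).
* Kuribayashi [Ku] computed the rational kernel for $\mathrm{aut}(M)$ when $M$ is a complex or quaternionic flag manifold, or when $G$ is simple and $H^*(M)$ has one generator. See Remark 5.3 about one entry of his tables.

### New results

**Theorem A.** *The map $\pi_1(G)\to\pi_1(\mathrm{aut}(M))$ is injective. Moreover, if $\gamma$ is a noncontractible loop in $G$, the total space of the $M$-bundle over $S^2$ clutched by $\gamma$ is not homotopy equivalent to $S^2\times M$.*

This extends the theorem of [MM] from coadjoint orbits to all homogeneous spaces with $\chi\ne0$. The proof needs neither Schubert calculus nor a computer.

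The universal cover of $M$ is a product $\prod G_i/H_i$, with $G_i$ simple and $H_i$ proper, connected and of maximal rank. We call the pairs $G_i/H_i$, taken up to local isomorphism, the *factors* of $M$.

**Theorem B.** *If $M$ is simply connected, the kernel of $\pi_*(G)\otimes\mathbb Q\to\pi_*(\mathrm{aut}(M))\otimes\mathbb Q$ is the direct sum of the lines $\pi_k(G_i)\otimes\mathbb Q$ given by this table.*

| factor $G_i/H_i$ | degrees $k$ |
|---|---|
| $SO(2n+1)/SO(2n)$, $n\ge2$ | $3,7,\dots,4n-5$ |
| $Sp(n)/Sp(n_1)\times\dots\times Sp(n_r)$, $n\ge3$, $r\ge2$ | $3$ |
| $G_2/SU(3)$ and $G_2/SO(4)$ | $3$ |
| $F_4/Spin(8)$ and $F_4/Spin(9)$ | $3,\ 11$ |

*If no factor occurs in the table, then $H^*(B\mathrm{aut}(M))\to H^*(BG)$ is onto.*

Call a factor *long* if the roots of $H_i$ are exactly the long roots of $G_i$. The long factors are $SO(2n+1)/SO(2n)$ for $n\geq 2$, $Sp(n)/Sp(1)^n$ for $n\ge3$, $G_2/SU(3)$ and $F_4/Spin(8)$.

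**Theorem C.** *Suppose that $M$ has at most one long factor. This holds whenever $G$ is simple or $M$ is a coadjoint orbit. Then $H^*(B\mathrm{Homeo}_0(M))\to H^*(BG)$ is onto. The map $\pi_k(G)\to\pi_k(\mathrm{Homeo}(M))$ is injective for $k\le3$ and has finite kernel for all $k$.*

No factor of a coadjoint orbit occurs in the table. So for **every** coadjoint orbit, the conclusions of Theorem C hold for each of $\mathrm{Ham}$, $\mathrm{Diff}_0$, $\mathrm{Homeo}_0$ and $\mathrm{aut}$. This removes the genericity hypothesis of [K] and replaces the bound of [C] by zero.

Section 7 shows that the hypotheses cannot be dropped and that the range $k\le3$ is optimal. When there are two or more long factors, I do not determine the exact kernel for $\mathrm{Homeo}$.

## 2. Preliminaries

Since $\chi(M)\ne0$, Gottlieb's theorem [Go] says that the boundary map $\pi_2(X)\to\pi_1(M)$ vanishes for every fibration $M\to E\to X$. If $X$ is simply connected, the universal cover of $E$ therefore has fibre $\widetilde M=G/H^0$. This gives maps
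$$B\mathrm{aut}(M)\to B\mathrm{aut}(\widetilde M),\qquad B\mathrm{Homeo}_0(M)\to B\mathrm{Homeo}_0(\widetilde M)$$
compatible with the maps from $BG$. So it suffices to prove the theorems for $\widetilde M$.

We also replace $G$ by its universal cover. **From now on $G$ is simply connected and $H$ is connected.** The centre $Z$ of $G$ lies in $H$, and Theorem A is to be proved for $Z=\pi_1(G/Z)$.

Fix a maximal torus $T\subset H$, of dimension $n$ and with Lie algebra $\mathfrak t$. Let $\Phi_H\subset\Phi$ be the root systems and $W_H\subset W$ the Weyl groups. Grade $S=H^*(BT)$ by polynomial degree, which is half the cohomological degree. By Borel's theorem,
$$R_G:=S^W=H^*(BG),\qquad R_H:=S^{W_H}=H^*(BH),\qquad A:=H^*(M)=R_H/I,$$
where $I$ is generated by the positive-degree part $R_G^+$. Both $R_G$ and $R_H$ are polynomial rings on $n$ generators. Fix homogeneous generators $f_1,\dots,f_n$ of $R_G$. They have degree at least 2.

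We use two published theorems.

**(ST)** (Shiga–Tezuka [ST]; the two formulations are equivalent by [Me].) The algebra $A$ has no nonzero derivation of negative degree. For every fibration $M\to E\to X$ with $X$ simply connected, $H^*(E)\to H^*(M)$ is onto.

**(P)** (Pittie [P]; see also [St].) The complex representation ring $\mathrm{Rep}(H)$ is a finitely generated free $\mathrm{Rep}(G)$-module, and $K(M)=\mathrm{Rep}(H)\otimes_{\mathrm{Rep}(G)}\mathbb Z$. In particular $K(M)$ is torsion free.

## 3. Proof of Theorem A

As in [MM], we compare a unique rational trivialisation with an integral structure. The new ingredient is to take that structure from K-theory, where it can be tested on characters.

For $c\in Z$, let $\pi:Y\to S^2$ be the bundle clutched by a path in $G$ from $1$ to $c$. Let $i:M\to Y$ be the fibre inclusion and $\epsilon\in H^2(Y)$ the pullback of an integral generator of $H^2(S^2)$.

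**Step 1. If $Y\simeq S^2\times M$, then $Y$ is fibre homotopically trivial.**

Let $f:Y\to S^2\times M$ be a homotopy equivalence. The target is itself a product of equal rank homogeneous spaces. A degree-two cohomology class on it is a linear form $v$, and the class has square zero exactly when $v^2$ is a combination of the Killing forms of the simple factors. Since $v^2$ has rank at most one, such a class is pulled back from an $S^2$ factor.

After permuting these factors, we may assume that $\epsilon$ is a nonzero multiple of $f^*e$, where $e$ generates the cohomology of the first $S^2$. Then $i^*f^*e=0$ in the torsion-free group $H^2(M;\mathbb Z)$.

For every field $F$ we have $\dim H^*(Y;F)=2\dim H^*(M;F)$, so $i^*$ is onto by the Wang sequence. Hence $\mathrm{pr}_2\circ f\circ i$ induces a surjection, and thus an isomorphism, on $H^*(M;F)$. It is therefore a homotopy equivalence. So there is $r:Y\to M$ with $r\circ i\simeq\mathrm{id}$, and $(\pi,r)$ is a fibre homotopy trivialisation.

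It remains to prove injectivity. If it fails, some $c\in Z$ of prime order $p$ has a fibre homotopically trivial bundle $Y$. Fix such a $c$ and a retraction $r$ as above.

**Step 2. If $V$ is an irreducible representation of $H$ on which $c$ acts nontrivially, then $[V]\in pK(M)$.**

Put $\zeta=e^{2\pi \sqrt{-1}/p}$ and $\widehat G=(G\times S^1)/\langle(c,\zeta)\rangle$. Define $\widehat H$ likewise. A path from $1$ to $c$, paired with $s\mapsto e^{2\pi \sqrt{-1}s/p}$, gives a loop in $\widehat G$. It clutches a principal bundle $P\to S^2$ with $P/\widehat H=Y$.

The $\widehat H$-bundle $P\to Y$ gives a ring map
$$\phi:H^*(B\widehat H)=R_H[u]\to H^*(Y),$$
where $u$ is the standard generator of $H^2(BS^1)$. On $R_G[u]$ this map factors through $H^*(S^2)$. So $\phi$ kills $I$ and induces a multiplicative section $\sigma:A\to H^*(Y)$ of $i^*$. The character $[g,z]\mapsto z^p$ has degree one on our loop, so $\phi(u)=\epsilon/p$ for a suitable sign of $\epsilon$.

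Write $\sigma(a)=r^*a+\epsilon\, r^*(\delta a)$. Then $\delta$ is a derivation of $A$ of negative degree. By (ST), $\sigma=r^*$.

Let $c$ act on $V$ by $\zeta^{-m}$, where $p\nmid m$. Letting $S^1$ act with weight $m$ extends $V$ to $\widehat H$. The associated bundle $\widehat V$ on $Y$ satisfies
$$\mathrm{ch}\,\widehat V=r^*(\mathrm{ch}\,V)\,(1+m\epsilon/p).$$
By Bott periodicity, $[\widehat V]=r^*\kappa_0+\beta\, r^*\kappa_1$, where $\kappa_j\in K(M)$ and $\mathrm{ch}\,\beta=\epsilon$. Since $K(M)$ is torsion free, $p\kappa_1=m[V]$. This proves the claim.

**Step 3. If $g\in T$ has $p$-power order and $cg\in W\cdot g$, then $cg\in W_H\cdot g$.**

Let $\mathfrak m\subset\mathrm{Rep}(G)$ be the ideal of elements whose dimension is divisible by $p$. Let $L\subset\mathrm{Rep}(H)$ be the $\mathrm{Rep}(G)$-submodule generated by the representations on which $c$ acts trivially. By (P) and Step 2,
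$$\mathrm{Rep}(H)=L+\mathfrak m\,\mathrm{Rep}(H).$$
Nakayama's lemma gives $\theta\in1+\mathfrak m$ with $\theta\,\mathrm{Rep}(H)\subset L$.

As a character, each element of $L$ takes the same value at $g$ and $cg$. So does $\theta$. The number $\theta(g)$ lies in a ring of $p$-power cyclotomic integers, and it is congruent to $\dim\theta\equiv1$ modulo the prime above $p$. Hence $\theta(g)\neq0$, and all characters of $H$ agree at $g$ and $cg$. These elements are therefore conjugate in $H$, and so under $W_H$.

**Step 4. Construction of $g$.**

Let $\Delta\subset\mathfrak t$ be the fundamental alcove. The group $W\ltimes\ker(\exp)$ acts simply transitively on alcoves, and translation by a logarithm of $c$ permutes them. So there are $z\in\mathfrak t$ and $w\in W$ with
$$\exp z=c,\qquad \Delta+z=w\Delta.$$
Let $g_0$ be the exponential of the centroid of $\Delta$. Its stabiliser in $W$ is trivial, and $w(g_0)=cg_0$. It follows that $w^p=1$ and that $w$ fixes $g_0^p$.

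Let $T'$ be the image of the endomorphism $t\mapsto\prod_{j=0}^{p-1}w^j(t)$ of $T$. This is a torus, fixed pointwise by $w$, which contains $g_0^{p^2}$. Since $T'$ is divisible, the coset $g_0T'$ contains an element of $p$-power order. Such elements are then dense in the coset. Choose one, $g$, so close to $g_0$ that its stabiliser in $W$ is trivial. We still have $w(g)=cg$.

Apply Step 3 to $v(g)$ for each $v\in W$. We obtain $vwv^{-1}\in W_H$. Thus $W_H$ contains the normal closure $N$ of $w$.

**Step 5. This is impossible.**

Projecting to a simple factor in which $c$ is nontrivial, we may assume that $G$ is simple. Since $w\Delta$ is a translate of $\Delta$, the element $w$ permutes the inward normals $\alpha_0,\dots,\alpha_n$ of $\Delta$. Here $-\alpha_0$ is the highest root and the others are the simple roots.

We have $w\alpha_0\ne\alpha_0$. Otherwise the vertex of $w\Delta=\Delta+z$ opposite the facet with normal $\alpha_0$ would be both $0$ and $z$. In rank one this already contradicts $W_H=1$.

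Let $n\ge2$. Then $w\alpha_0\neq\pm\alpha_0$, and $N$ contains the commutator $s_{w\alpha_0}s_{\alpha_0}$. By conjugation, every long root $\alpha$ admits a root $\beta\ne\pm\alpha$ with $s_\beta s_\alpha\in W_H$. (In the simply laced case all roots count as long.)

This element is a nontrivial rotation of the plane $\Pi=\langle\alpha,\beta\rangle$. The pointwise stabiliser of $\Pi^\perp$ in $W_H$ is generated by reflections [Hu, §1.12], so $\Phi_H\cap\Pi$ has rank two. As $Z\neq1$, the group $G$ is not $G_2$, so $\Phi\cap\Pi$ has type $A_1^2$, $A_2$ or $B_2$. The only proper closed rank-two subsystem of any of these is the set of long roots of $B_2$. Hence $\alpha\in\Phi_H$.

Thus $\Phi_H$ contains all long roots. As $H\ne G$ and $Z\ne1$, the type is $B_n$ or $C_n$, and $w$ induces the unique nontrivial symmetry of the extended Dynkin diagram. Use standard coordinates $t_i$.

* In type $B_n$, $w$ is the reflection in the short root $t_1$. So $W_H$ contains all reflections, and $H=G$.
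* In type $C_n$, $w$ is $t_i\mapsto-t_{n+1-i}$. So $W_H$ is transitive on the coordinate axes. Since $H$ has the form $\prod Sp(n_a)$, again $H=G$.

This contradiction proves Theorem A. ∎

## 4. Rational homotopy and derivations

The space $\pi_{2d-1}(G)\otimes\mathbb Q=\pi_{2d}(BG)\otimes\mathbb Q$ is dual to the degree $d$ part of $R_G^+/(R_G^+)^2$. We regard its elements $\xi$ as functionals on $R_G$, zero in all other degrees. By this duality, a map $BG\to X$ is onto in cohomology exactly when no nonzero $\xi$ maps to zero in $H_*(X)$.

A *trivialisation* of $\xi$ is a derivation $\delta$ of $R_H$, of degree $-d$, such that
$$\delta f\equiv\xi(f)\pmod I\qquad\text{for all }f\in R_G.$$
It suffices to check this on the $f_j$. The difference of two trivialisations induces a derivation of $A$, so by (ST) any two agree modulo $I$.

For even $m$, put $\tau_m=\sum_{\alpha\in\Phi^+\setminus\Phi_H}\alpha^m\in R_H$. This is a polynomial in the Pontryagin classes of the vertical tangent bundle of $BH\to BG$.

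**Lemma 4.1.**

1. *If $\xi$ maps to zero in $H_*(B\mathrm{aut}(M))$, it has a trivialisation.*
2. *If $\xi$ maps to zero in $H_*(B\mathrm{Homeo}_0(M))$, it has a trivialisation $\delta$, and $\delta\tau_m\in I$ for all even $m$.*
3. *If $\xi$ has a trivialisation, it maps to zero in $\pi_*(B\mathrm{aut}(M))\otimes\mathbb Q$.*

*Proof.* After scaling, $\xi$ classifies a bundle $E\to S^{2d}$ with fibre $M$. Let $\epsilon$ be the generator of $H^{2d}(S^{2d})$. The natural map $\phi:R_H\to H^*(E)$ satisfies $\phi(f)=\xi(f)\epsilon$ for $f\in R_G^+$.

For (1) and (2), let $E_X\to X$ be the relevant universal fibration. By (ST) and Leray–Hirsch, the quotient of $H^*(E_X)$ by the ideal generated by $H^{>0}(X)$ is $A$. By hypothesis, $H^{>0}(X)$ restricts to zero on $S^{2d}$. So $H^*(E_X)\to H^*(E)$ factors through a ring map $\sigma:A\to H^*(E)$, and $H^*(E)=\sigma(A)\oplus\epsilon\,\sigma(A)$.

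Write $\phi(b)=\sigma(\bar b)+\epsilon\,\sigma(\bar\delta b)$, where $\bar b$ is the class of $b$ in $A$. Then $\bar\delta:R_H\to A$ is a derivation extending $\xi$. Since $R_H$ is polynomial, it lifts to a trivialisation.

In case (2), the vertical tangent microbundle of $E_X$ has rational Pontryagin classes, because $BO\to B\mathrm{Top}$ is a rational cohomology isomorphism [KS]. So $\phi(\tau_m)$ comes from $H^*(E_X)$, which gives $\bar\delta\tau_m=0$.

For (3), a relative Sullivan model of $E\to S^{2d}$ is
$$\mathbb Q[\epsilon]/(\epsilon^2)\otimes R_H\otimes\Lambda(z_1,\dots,z_n),\qquad dz_j=f_j-\xi(f_j)\epsilon .$$
Write $\delta f_j=\xi(f_j)+\sum_i a_{ij}f_i$. The assignment
$$b\mapsto b+\epsilon\,\delta b,\qquad z_j\mapsto z_j+\epsilon\sum_i a_{ij}z_i$$
is an isomorphism onto the product model, in which $dz_j=f_j$. Hence the fibrewise rationalisation of $E$ is trivial. Since $M$ is a finite simply connected complex, $\pi_*(\mathrm{aut}(M))\otimes\mathbb Q=\pi_*(\mathrm{aut}(M_{\mathbb Q}))$, and (3) follows. ∎

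Write $\xi=\sum\xi_i$ according to the simple factors. Then $\xi$ has a trivialisation if and only if each $\xi_i$ does. In one direction, take $\delta=\sum\delta_i$. In the other, restrict $\delta$ to $R_{H_i}$ and apply the augmentations of the remaining factors.

Theorem B is thus reduced to deciding, for simple $G$, which $\xi$ have a trivialisation.

## 5. Proof of Theorem B

Let $G$ be simple, and suppose that $\xi\ne0$, of degree $d\ge2$, has a trivialisation $\delta$.

### Evaluation at a Coxeter eigenvector

The largest degree of an $f_j$ is the Coxeter number $h$. A Coxeter element has an eigenvector $x\in\mathfrak t_{\mathbb C}$ on which no root vanishes, whose eigenvalue is a primitive $h$-th root of unity [Hu, §§3.17–3.19]. So homogeneous invariants of degree strictly between $0$ and $h$ vanish at $x$.

The Jacobian of the $f_j$ is a nonzero multiple of the product of the positive roots. There is therefore a unique $y\in\mathfrak t_{\mathbb C}$ with $(df_j)_x(y)=\xi(f_j)$ for all $j$. Note that $y\neq0$. Put
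$$\ell(f)=(df)_x(y)\qquad(f\in S).$$
Then $\ell=\xi$ on invariants of degree at most $h$.

For $b\in R_H$, let $U_b\subset S$ be the $W$-module spanned by the differences $wb-w'b$.

**Lemma 5.1.** *For $b\in R_H$ and $w\in W$ we have $\ell(wb)=(w\,\delta b)(x)$. In particular, if $\delta b\in R_G$, then $\ell$ vanishes on $U_b$.*

*Proof.* As functions of $b$, both sides are complex point derivations of $R_H$ at $w^{-1}x$. Such derivations form an $n$-dimensional space. The $df_j$ are independent at this point, so a point derivation is determined by its values on the $f_j$.

On $f_j$ the left side is $\xi(f_j)$. So is the right side, because $\delta f_j-\xi(f_j)$ lies in $I$ and has degree less than $h$, and hence vanishes on $Wx$. ∎

Note that $\delta b\in R_G$ is automatic when $\deg b\le2$.

**Lemma 5.2.** *Suppose that $\delta b\in R_G$. There is no set $F$ of roots carrying a 2-design, with blocks of size $2\le k<|F|$, such that the product of the roots in each block lies in $U_b$.*

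*Proof.* Suppose there is one. Fix $w\in W$ and put $\omega(\beta)=(w\beta)(y)/(w\beta)(x)$. By Lemma 5.1 and the product rule, $\omega$ sums to zero over each block.

Let each point lie in $\rho$ blocks and each pair in $\lambda<\rho$ blocks. Summing over the blocks through $\beta$ gives $(\rho-\lambda)\omega(\beta)+\lambda\sum_F\omega=0$. So $\omega$ is constant on $F$, hence zero. Thus all roots in $WF$ vanish on $y$, which contradicts $y\ne0$. ∎

### Case 1: $H$ is not semisimple

There is a nonzero linear $b\in R_H$. Since $W$ acts irreducibly on $\mathfrak t$, the space $U_b$ contains all linear forms. Lemma 5.1 gives $y=0$, a contradiction. This settles all coadjoint orbits.

From now on $H$ is semisimple. We use the following consequences of the Borel–de Siebenthal classification [BdS].

* Type $A_n$ does not occur.
* In the other classical types, the coordinates $t_1,\dots,t_n$ split into blocks. The type of $H$ is $\prod C_{n_a}$ in $C_n$, $\prod D_{n_a}$ in $D_n$, and $B_{n_0}\times\prod D_{n_a}$ in $B_n$. Here $n_0\geq0$, and $D$-blocks have size at least two.
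* If $G$ is exceptional and $H$ is simple, the pair is one of $(G_2,A_2)$, $(F_4,D_4)$, $(F_4,B_4)$, $(E_7,A_7)$, $(E_8,A_8)$, $(E_8,D_8)$.

We write $p_m=\sum t_i^m$ and $q=p_2$.

### Case 2: $G$ is classical

For $(B_n,D_n)$, put $e=t_1\cdots t_n$. Then
$$R_H=\mathbb Q[p_2,p_4,\dots,p_{2n-2},e],\qquad R_G=\mathbb Q[p_2,p_4,\dots,p_{2n-2},e^2].$$
The derivation $\partial/\partial p_d$ is a trivialisation for $d=2,4,\dots,2n-2$. For $d=2n$, the ring $R_H$ has no nonzero derivation of degree $-d$. This gives the first row of the table.

In all other cases there are at least two blocks. Let $b$ be the sum of the $t_i^2$ over one block. Then $U_b$ contains every $t_i^2-t_j^2$. So the coordinates of $x$ and $y$ satisfy
$$x_1y_1=\dots=x_ny_n=:\mu. \tag{1}$$

*Type $C_n$.* For $2\le j\le n$ we get $\xi(p_{2j})=\ell(p_{2j})=2j\mu\,p_{2j-2}(x)=0$. So $d=2$. Conversely, $\sum_i\partial/\partial(t_i^2)$ preserves $R_H$ and $R_G$ and is nonzero on $q$, so it is a trivialisation for $d=2$. This gives the second row.

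*Types $B_n$ and $D_n$.* Let $J$ be a smallest $D$-block, of size $k<n$, and put $t_J=\prod_{i\in J}t_i\in R_H$. Since $\delta t_J$ has degree less than $k$, it is a polynomial in the $t_i^2$. Changing the signs of one coordinate in $J$ and one outside $J$ negates $t_J$ and fixes $\delta t_J$. Lemma 5.1 therefore gives $\ell(wt_J)=0$ for all $w$. That is, $\ell(t_{J'})=0$ for every $k$-element set $J'$.

Since no root vanishes at $x$, at most one $x_i$ is zero. If none is, then $\sum_{i\in J'}y_i/x_i=0$ for all $J'$, and so $y=0$. If $x_j=0$, taking $J'\ni j$ gives $y_j=0$, and (1) gives $y=0$. Both are contradictions.

### Case 3: $G=G_2$

Here $H$ is $SU(3)$ or $SO(4)$, and $R_H=\mathbb Q[q,u]$.

For $SU(3)$, the generator $u$ is cubic and $R_G=\mathbb Q[q,u^2]$.

For $SO(4)$, choose orthonormal coordinates in which the roots of $H$ are $\pm t_1$ and $\pm\sqrt3t_2$. Then $u=t_1^2-t_2^2$ and $R_G=\mathbb Q[q,4u^3-3q^2u]$.

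In both cases $\partial/\partial q$ is a trivialisation for $d=2$, and $R_H$ has no nonzero derivation of degree $-6$. This gives the third row.

### Case 4: $G=F_4$ and $H$ is simple

The short roots are $\pm t_i$ and $\frac12(\pm t_1\pm t_2\pm t_3\pm t_4)$. Up to sign they form three orthonormal frames $\mathcal F_1=\{t_i\}$, $\mathcal F_2$, $\mathcal F_3$. These are permuted by $W/W(D_4)\cong S_3$, and $W(B_4)$ is the stabiliser of $\mathcal F_1$.

Put $u_j=\sum_{\alpha\in\mathcal F_j}\alpha^4-q^2/2$. Let $g_6$ be the sum of the sixth powers of the positive short roots. Expanding gives
$$u_1=p_4-\tfrac12q^2,\qquad u_{2,3}=-\tfrac12u_1\pm6t_1t_2t_3t_4,\qquad g_6=3p_6-\tfrac{15}4qu_1. \tag{2}$$
Hence $S^{W(D_4)}=\mathbb Q[q,g_6]\otimes\mathbb Q[u_1,u_2]$, with $S_3$ acting only on the second factor. Consequently
$$R_G=\mathbb Q[q,g_6,g_8,g_{12}],\qquad g_8=u_1u_2+u_1u_3+u_2u_3,\quad g_{12}=u_1u_2u_3.$$

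The derivations $\partial/\partial q$ and $\partial/\partial g_6$ commute with $S_3$. They are therefore trivialisations for $d=2$ and $d=6$, for both choices of $H$.

For any trivialisation, $\delta u_1$ has degree at most 2, and so lies in $R_G$. By Lemma 5.1 the three numbers $\ell(u_j)$ are equal. Their sum is zero, so they vanish. Thus $\xi(g_8)=\xi(g_{12})=0$. This gives the last row.

### Case 5: $G$ is $F_4$, $E_6$, $E_7$ or $E_8$, and $H$ is not simple

Choose a quadratic $b\in R_H\setminus R_G$ and a root $\alpha$ with $s_\alpha b\ne b$. Then $b-s_\alpha b=\alpha v$ for a nonzero linear form $v\perp\alpha$.

The roots orthogonal to $\alpha$ form an irreducible system of rank $n-1$. Its type is $B_3$ or $C_3$ for $F_4$, and $A_5$, $D_6$, $E_7$ for $E_6$, $E_7$, $E_8$. Its Weyl group acts irreducibly on $\alpha^\perp$, so $\alpha v'\in U_b$ for all $v'\perp\alpha$. The same holds for each root in $W\alpha$.

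This orbit contains three mutually orthogonal roots. Their two-element subsets contradict Lemma 5.2.

### Case 6: $(E_7,A_7)$, $(E_8,A_8)$, $(E_8,D_8)$

Use the standard coordinates of $H$, with $\sum t_i=0$ in type $A$. Take $b=p_k$, with $k=3,3,4$ respectively. Then $\delta b\in R_G$, because it has degree at most 2 and $H$ is simple.

If $\beta_1,\dots,\beta_k$ are mutually orthogonal roots, then $\prod_j(1-s_{\beta_j})\,b$ lies in $U_b$ and is a multiple of $\beta_1\cdots\beta_k$. The multiple is nonzero exactly when $\partial_{\beta_1}\cdots\partial_{\beta_k}b\ne0$. In coordinates, this condition is
$$\sum_i\beta_{1,i}\cdots\beta_{k,i}\ne0. \tag{3}$$

For $A_7$ and $D_8$, index the eight coordinates by $\mathbb F_2^3$. For each character $\psi$ of this group, put $\beta_\psi=\frac12(\psi(i))_i$. These vectors are mutually orthogonal, and (3) holds exactly when the product of the characters involved is trivial.

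* In $(E_7,A_7)$, the seven $\beta_\psi$ with $\psi\ne1$ are roots. The triples satisfying (3) are the lines of the Fano plane.
* In $(E_8,D_8)$, all eight $\beta_\psi$ are roots. The quadruples satisfying (3) are the fourteen affine planes of the character group.

In $(E_8,A_8)$, each three-element set $J\subset\{1,\dots,9\}$ gives a root with entries $\frac23$ on $J$ and $-\frac13$ elsewhere. The sets $\{1,2,3\}$, $\{1,4,5\}$, $\{1,6,7\}$, $\{1,8,9\}$ give four mutually orthogonal roots. For any three of them, the sum in (3) is $\frac23$.

Each of these configurations contradicts Lemma 5.2. Together with Lemma 4.1, this proves Theorem B. ∎

**Remark 5.3.** The arXiv version of [Ku], Table 2, entry (19), also places $\pi_{15}(F_4)\otimes\mathbb Q$ in the kernel for $F_4/Spin(9)$. Here is a direct check that it is not in the kernel. We have $u_1^3+g_8u_1=g_{12}$. So the corresponding bundle over $S^{16}$ has $u_1^4=-\xi(g_8)\,\epsilon\, u_1^2\ne0$. In $S^{16}\times F_4/Spin(9)$, every class in $H^8$ has fourth power zero.

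## 6. Proof of Theorem C

Suppose that $\xi=\sum\xi_i$, of degree $d$, maps to zero in $H_*(B\mathrm{Homeo}_0(M))$. We show that $\xi=0$.

By Lemma 4.1 and Section 5, each nonzero $\xi_i$ occurs in the table. We may take its trivialisation $\delta_i$ to be a nonzero multiple of the one exhibited in Section 5. Put $\delta_i=0$ if $\xi_i=0$. Lemma 4.1(2) gives
$$\sum_i\delta_i\tau_m^{(i)}=0\quad\text{in }A=\bigotimes_i A_i. \tag{4}$$
For $m>d$ the terms have positive degree and lie in different tensor factors, so each of them vanishes.

We first show that this forces $\xi_i=0$ on every factor that is not long. We drop the index $i$. For $m>d$ we may change $\tau_m$ by an element of $R_G$ of degree $m$ without changing $\delta\tau_m$ in $A$.

*The factor $Sp(n)/\prod Sp(n_a)$, with some $n_a\ge2$.* Modulo $R_G$, the class $-\tau_m$ is the sum of $(t_j+t_k)^m+(t_j-t_k)^m$ over pairs $j<k$ in a common block. Let $P_a$ and $Q_a$ be the sums of $t_j^2$ and of $t_j^4$ over block $a$. With $\delta=\sum\partial/\partial(t_j^2)$ we find, modulo $I$,
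$$-\delta\tau_4\equiv16\sum_a(n_a-1)P_a,\qquad -\delta\tau_6\equiv\sum_a\bigl((36n_a-96)Q_a+60P_a^2\bigr).$$
In these degrees $I$ is generated by $\sum P_a$ and $\sum Q_a$. So the first expression is nonzero in $A$ unless all $n_a$ are equal.

If they are equal, they are at least 2, so the $P_a$ and $Q_a$ are algebraically independent. The second expression then reduces to $60\sum P_a^2$. This is nonzero in $A$, since it is not divisible by $\sum P_a$.

*The factor $G_2/SO(4)$.* Modulo $R_G$ we have $-\tau_4\equiv t_1^4+9t_2^4$. Applying $\partial/\partial q$ gives $t_1^2+9t_2^2$, which is not a multiple of $q$.

*The factor $F_4/Spin(9)$.* Modulo $R_G$ we have $-\tau_m\equiv p_m$, and $u_1\ne0$ in $A$. For $d=2$, formula (2) gives $\partial p_6/\partial q=\frac54u_1$. For $d=6$, Newton's identities give
$$p_{10}\equiv\tfrac56p_4p_6\equiv\tfrac5{18}u_1g_6\pmod q.$$
So $\partial p_{10}/\partial g_6=\frac5{18}u_1\neq0$ in $A$.

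Hence $\xi$ is supported on the long factor, if there is one. For that factor, $\tau_d$ is the sum of the $d$-th powers of the positive short roots. It is $W$-invariant, so (4) with $m=d$ reads $\xi(\tau_d)=0$.

In each degree in the table, $\tau_d$ spans the indecomposable invariants. Indeed, it is a positive multiple of $q$ when $d=2$, it is $p_d$ in type $B_n$, and it is $g_6$ for $F_4$ when $d=6$. So $\xi=0$.

This proves surjectivity in cohomology and injectivity on rational homotopy. The groups $\pi_k(G)$ are finitely generated, so the integral kernels are finite. Finally, $\pi_2(G)=0$, the group $\pi_3(G)$ is torsion free, and $\pi_1$ is covered by Theorem A. ∎

## 7. Sharpness

**Proposition 7.1.** *For $G=SO(11)\times SO(21)$ acting on $M=S^{10}\times S^{20}$, the map $\pi_3(G)\to\pi_3(\mathrm{Homeo}(M))$ has infinite kernel. Hence $H^4(B\mathrm{Homeo}_0(M))\to H^4(BG)$ is not onto.*

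So Kędra's conjecture fails for semisimple groups even when $\chi\ne0$, and the hypothesis on long factors cannot be omitted.

*Proof.* The argument is a variant of Hatcher's construction of disc bundles. Let $C(N)$ be the smooth concordance group of a compact manifold $N$, and $\mathcal C(N)$ its stabilisation. We use two facts.

* The map $C(N)\to\mathcal C(N)$ is $k$-connected if $\dim N\ge\max(2k+7,3k+4)$ [I].
* A $k$-connected codimension-zero embedding, with $k\ge3$, induces a $(k-2)$-connected map on $\mathcal C$ [BLR, Ha].

They imply that $\pi_3C(D)\to\pi_3C(M)$ is onto for a disc $D=D^{30}\subset M$.

Let $V\to S^4$ be the rank 11 bundle given by 24 times a generator of $\pi_3(SO(11))$. Its sphere bundle is fibre homotopically trivial, because $\pi_3^s=\mathbb Z/24$. Let $V'$ be a stable inverse of rank 21. The bundle $X=S(V)\times_{S^4}D(V')$ has stably trivial vertical tangent bundle.

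Choose a smooth fibre homotopy equivalence $S^4\times S^{10}\to S(V)$. Pair it with the inclusion of the sphere of radius $\frac12$ in a trivial rank 11 subbundle of $V'$. This gives a fibrewise embedding $S^4\times S^{10}\to\operatorname{int}X$ that is a fibre homotopy equivalence. Its normal bundle is stably trivial and has rank $21>14$, so it is trivial.

Removing an open tubular neighbourhood leaves a bundle of simply connected $h$-cobordisms from $S^4\times M$ to $S(V)\times_{S^4}S(V')$. By the $h$-cobordism theorem, it is clutched by an element of $\pi_3C(M)$. This element comes from $\pi_3C(D)$.

Thus $S(V)\times_{S^4}S(V')$ can be clutched by diffeomorphisms supported in $D$. By the Alexander trick it is topologically trivial. The class $(V,V')\in\pi_3(G)$ has infinite order, which proves the proposition. ∎

The other restrictions are also needed.

* **The range $k\le3$.** The action of $Sp(2)$ on its coadjoint orbit $\mathbb{CP}^3$ factors through $SU(4)$. It kills $\pi_4(Sp(2))=\mathbb Z/2$, since $\pi_4(SU(4))=0$.
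* **The condition $\chi\ne0$.** For $(Sp(2)\times Sp(1))/\pm1$ acting on $S^7$, the nontrivial loop acts as a full rotation in each of two planes, so it contracts in $SO(8)$. The action of $SU(4)$ on $S^7$ kills $\pi_5(SU(4))=\mathbb Z$, since $\pi_5(SO(8))=0$.
* **Transitivity.** The effective action of $SO(3)$ on $\mathbb{CP}^2$ factors through $SU(3)$, so it kills $\pi_1(SO(3))$.
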